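\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\widehat{1}}

\begin{document}

\title{Local cohomology spectral sequences via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local cohomology; Spectral sequences; Hochster's formula}
\subjclass[2020]{Primary 13D45; Secondary 13F55, 18G40}

\begin{abstract}
\`Alvarez Montaner, Boix and Zarzuela extended the Mayer--Vietoris spectral sequence of local cohomology to families of functors indexed by the sums of finitely many ideals. We give a short proof of their theorem, under weaker hypotheses. It rests on one fact, used twice: the mapping cone of an isomorphism is exact. The proof also shows that the stated abutment can be wrong for supports defined by a pair of ideals, and it gives the correct one. We include short proofs of their spectral sequence for inverse systems and of their Hochster type decompositions.
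\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I=I_1\cap\dots\cap I_n$ be an intersection of $n\geq1$ ideals in a commutative Noetherian ring $A$. Write $P$ for the poset of the distinct non-empty sums of $I_1,\dots,I_n$, ordered by reverse inclusion, and $I_p$ for the ideal corresponding to $p\in P$. Local cohomology supported on $I$ is related to that supported on the $I_p$ by the Mayer--Vietoris spectral sequence
\begin{equation}\label{MV}
E_2^{-i,j}=\Lf_i\colim_{p\in P}H^j_{I_p}(M)\Longrightarrow H_I^{j-i}(M).
\end{equation}
\`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ} constructed it for subspace arrangements and $M=A$. Lyubeznik \cite[Theorem 2.1]{Lyu} gave a version for all ideals and modules, described by its first page, using a complex indexed by the subsets of $\{1,\dots,n\}$. Chardin, Holanda and Na\'eliton \cite{CHN} recovered that version from \v{C}ech multicomplexes.

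These results concern torsion functors only. The first main theorem of \`Alvarez Montaner, Boix and Zarzuela \cite[Theorem 4.6]{ABZ} extends \eqref{MV} to any system of functors $T_p$ whose behaviour on the injective hulls $E(A/\fp)$ is governed by the sets
\[
W(I_p,J)=\{\fp\in\Spec A\mid I_p\subseteq\sqrt{\fp+J}\},
\]
for a fixed ideal $J$. Its proof starts from the Roos complex and localizes at maximal ideals. It then treats three cases, by means of contractible intervals of $P$ and short exact sequences of direct systems. Banerjee and Kour \cite{BK} adapted the formalism to abstract module categories, again with Roos complexes.

Our first goal is a simpler proof. Given $\fp$, one can choose a component $I_a$ such that adding $I_a$ to $I_p$ never changes $T_p(E(A/\fp))$. Up to one term, Lyubeznik's complex is then the cone of an isomorphism, whatever the modules $T_p(E(A/\fp))$ are. The same observation, applied to free direct systems, shows that this complex computes the derived colimits. Thus no Roos complex, poset topology or auxiliary exact sequence of systems is needed. Besides textbook homological algebra, the proof uses only Matlis' structure theorem.

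Our second goal is to settle the exact range of validity of the theorem. As stated in \cite{ABZ}, it is false for some $J\neq0$ (Example \ref{pairs}). The cause is the possible presence of primes in $W(I,J)$ that lie in no $W(I_a,J)$; we call them \emph{exceptional}. There are none if $J=0$.

The paper is organized as follows. Section \ref{sec2} contains the lemma on cones and its first application. Section \ref{sec3} contains the second application, which is the main result. Here $T$ is the member of the system attached to $I$.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{In Setup \ref{setup}, put $T'=\colim_{p\in P}T_p$. For every $A$-module $M$ there is a spectral sequence
\[
E_2^{-i,j}=\Lf_i\colim_{p\in P}\R^jT_p(M)\Longrightarrow\R^{j-i}T'(M).
\]
The canonical map from the abutment to $\R^{j-i}T(M)$ is always bijective if and only if $T_a(E(A/\fp))\to T(E(A/\fp))$ is bijective for all $a$ and all exceptional primes $\fp$.}
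\medskip

This gives \cite[Theorem 4.6]{ABZ} for every system of functors for which that statement holds functorially in $M$ (Remark \ref{sharp}), and it corrects the abutment for the others.

Sections \ref{sec4} and \ref{sec5} are not needed for the main result. They prove the other three theorems displayed in the introduction of \cite{ABZ}: the spectral sequence of an inverse system, and two Hochster type decompositions. We do not revisit the contravariant variant, the additional structures or the extension problems studied there. All numbered references to \cite{ABZ} are to its arXiv version.

The complex we use is Lyubeznik's, and the passage from injective modules to a double complex follows \cite{AGZ,Lyu}. The cone argument is the familiar one showing that a Koszul complex on a sequence containing a unit is exact. Proposition \ref{derived} is in the spirit of the crosscut theorem and the Taylor resolution, and the resulting agreement of second pages is noted in \cite[\S4.2]{ABZ}. Our contribution is the choice of the component $I_a$, which reduces the general theorem to that argument, together with the correction.

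\section{Direct systems and the Mayer--Vietoris complex}\label{sec2}

A direct system over $P$ is a covariant functor $F$ from $P$ to $A$-modules. For $\emptyset\neq S\subseteq[n]=\{1,\dots,n\}$, let $p(S)\in P$ correspond to the ideal $\sum_{s\in S}I_s$. We abbreviate $F_S=F_{p(S)}$ and $F_a=F_{\{a\}}$. An inclusion $S'\subseteq S$ gives a transition map $F_S\to F_{S'}$.

For $S=\{s_0<\dots<s_i\}$, let $e_S=e_{s_0}\wedge\dots\wedge e_{s_i}$ be a formal exterior monomial. The \emph{Mayer--Vietoris complex} $C(F)$ lies in degrees $0\leq i\leq n-1$ and is given by
\[
C_i(F)=\bigoplus_{|S|=i+1}F_S\,e_S,\qquad
d(x\,e_S)=\sum_{k=0}^i(-1)^k\,x\,e_{S\setminus\{s_k\}}\quad(i\geq1).
\]
On the right, $x$ stands for its image under the transition map. The functor $C$ is exact and commutes with direct sums.

\begin{lemma}\label{cone}
Suppose that, for some $a\in[n]$, the map $F_{S\cup\{a\}}\to F_S$ is bijective for all non-empty $S\subseteq[n]$. Then $H_iC(F)=0$ for $i>0$, and the inclusion $F_ae_a\subseteq C_0(F)$ induces an isomorphism $F_a\cong H_0C(F)$.
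\end{lemma}

\begin{proof}
Let $S$ range over the non-empty subsets of $[n]\setminus\{a\}$. The summands $F_Se_S$ form a subcomplex $C'$ of $C(F)$. Let $C''$ be the complex built in the same way from the modules $F_{S\cup\{a\}}$. By hypothesis, the transition maps give an isomorphism of complexes $f\colon C''\to C'$. As a graded module,
\[
C(F)=F_ae_a\oplus C'\oplus(e_a\wedge C''),
\]
and $d(e_a\wedge z)\equiv f(z)-e_a\wedge dz$ modulo the subcomplex $F_ae_a$. Hence $C(F)/F_ae_a$ is the mapping cone of $f$, which is exact.
\end{proof}

The canonical maps $F_a\to\colim_PF$ induce a natural map $\varepsilon\colon H_0C(F)\to\colim_PF$.

\begin{proposition}\label{derived}
The map $\varepsilon$ is bijective, and $H_iC(F)\cong\Lf_i\colim_PF$ for all $i$, naturally in $F$.
\end{proposition}

\begin{proof}
For $q\in P$, let $A_{\geq q}$ be the direct system with value $A$ at each $p\geq q$ and $0$ elsewhere, with identity maps between the copies of $A$. Its colimit is $A$, and $\Hom(A_{\geq q},F)=F_q$. So direct sums of such systems, which we call \emph{free}, are projective, and every system is a quotient of a free one.

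Choose $a$ with $I_a\subseteq I_q$. The condition $p(S)\geq q$ says that $I_s\subseteq I_q$ for all $s\in S$, and adding $a$ to $S$ does not affect it. Thus Lemma \ref{cone} applies to $A_{\geq q}$. It follows that, on free systems, $\varepsilon$ is bijective and $H_iC$ vanishes for $i>0$.

Both $H_0C$ and $\colim_P$ are right exact, so $\varepsilon$ is bijective on all systems. Since $C$ is exact, the $H_iC$ form a homological $\delta$-functor. As it vanishes on free systems in positive degrees, it consists of the left derived functors of $H_0C$.
\end{proof}

\section{Homological spectral sequences attached to a module}\label{sec3}

\subsection{The hypotheses}
Adjoin to $P$ a new greatest element $\one$, and put $I_{\one}=I$.

\begin{setup}\label{setup}
Let $(T_p)_{p\in P\cup\{\one\}}$ be a direct system of additive, left exact functors from $A$-modules to $A$-modules, each commuting with direct sums. We assume that there is an ideal $J$ with the following property.
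\begin{itemize}
\item[(H)] If $p\leq q$ in $P\cup\{\one\}$, and a prime $\fp$ lies in both or in neither of $W(I_p,J)$ and $W(I_q,J)$, then $T_p(E(A/\fp))\to T_q(E(A/\fp))$ is bijective.
\end{itemize}
We write $T=T_{\one}$ and $T_a=T_{p(\{a\})}$. For a module $M$, we denote by $T_{[*]}(M)$ the direct system $(T_p(M))_{p\in P}$.
\end{setup}

\begin{remark}
The hypotheses of \cite[Setup 4.3]{ABZ} imply (H). They require that, after localizing at any maximal ideal, the map in (H) be the identity of a module $X$, of a module $Y$, or of $0$; and bijectivity is a local property. They also prescribe the remaining transition maps, about which we assume nothing.
\end{remark}

Put $T'(M)=\colim_PT_{[*]}(M)$, and let $\theta\colon T'\to T$ be the canonical map. The functor $T'$ is additive and commutes with direct sums. It need not be left exact, but we may still define $\R^rT'(M)=H^r(T'(E^\bullet))$, where $E^\bullet$ is an injective resolution of $M$.

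\subsection{Main result}
We use Matlis' theorem \cite{Mat}: every injective module over a commutative Noetherian ring $A$ is a direct sum of modules $E(A/\fp)$ with $\fp$ prime.

\begin{theorem}\label{main}
In Setup \ref{setup}, the following statements hold.
\begin{enumerate}
\item[(i)] For every $A$-module $M$ there is a convergent spectral sequence of $A$-modules, functorial in $M$,
\[
E_2^{-i,j}=\Lf_i\colim_{p\in P}\R^jT_p(M)\Longrightarrow\R^{j-i}T'(M).
\]
\item[(ii)] The map $\R^r\theta\colon\R^rT'(M)\to\R^rT(M)$ is bijective for all $r$ and $M$ if and only if
\begin{itemize}
\item[$(*)$] $T_a(E(A/\fp))\to T(E(A/\fp))$ is bijective for every $a\in[n]$ and every exceptional prime $\fp$.
\end{itemize}
\end{enumerate}
In particular, the spectral sequence converges to $\R^{j-i}T(M)$ if there are no exceptional primes, as happens when $J=0$.
\end{theorem}

\begin{proof}
Let $E=E(A/\fp)$. Choose $a\in[n]$ with $\fp\in W(I_a,J)$ if there is such an index, and choose $a$ arbitrarily otherwise. For non-empty $S$, the prime $\fp$ lies in $W(I_{p(S)},J)$ exactly when it lies in $W(I_s,J)$ for all $s\in S$. Adding $a$ to $S$ does not affect this condition. By (H), Lemma \ref{cone} applies to $T_{[*]}(E)$. Together with Proposition \ref{derived}, it gives
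\begin{equation}\label{key}
H_iC(T_{[*]}(E))=0\ \ (i>0),\qquad
T_a(E)\xrightarrow{\ \sim\ }H_0C(T_{[*]}(E))=T'(E).
\end{equation}
By Matlis' theorem, $C(T_{[*]}(E))$ is therefore a resolution of $T'(E)$ for every injective module $E$.

(i) Take an injective resolution $E^\bullet$ of $M$ and form the double complex $D^{-i,j}=C_i(T_{[*]}(E^j))$. It has only $n$ columns, so both of its spectral sequences converge. Its $j$th row resolves $T'(E^j)$, so its total cohomology is $\R^\bullet T'(M)$. Taking cohomology along the columns first gives $E_1^{-i,j}=C_i(\R^jT_{[*]}(M))$, and Proposition \ref{derived} identifies the second page. Functoriality follows because maps of modules lift to injective resolutions uniquely up to homotopy.

(ii) The maps $\R^r\theta$ are all bijective if and only if $\theta$ is bijective on injective modules. By Matlis' theorem it suffices to consider $E=E(A/\fp)$, where \eqref{key} identifies $\theta$ with $T_a(E)\to T(E)$. If $\fp$ is not exceptional, it lies in both or in neither of $W(I_a,J)$ and $W(I,J)$, so this map is bijective by (H). If $\fp$ is exceptional, every $a$ is an allowed choice, and bijectivity is what $(*)$ requires.

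Finally, if $J=0$ there are no exceptional primes, since a prime containing $I$ contains some $I_a$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that some spectral sequence with the second page in (i), functorial in $M$, converges to $\R^{j-i}T(M)$. For injective $M$ its second page is concentrated in the row $j=0$, so $T'\cong T$ as functors on injective modules. Then $\R^rT'\cong\R^rT$ for all $r$, and (i) already has the abutment $\R^{j-i}T(M)$. So Theorem \ref{main} contains every functorially valid instance of \cite[Theorem 4.6]{ABZ}.
\end{remark}

\subsection{Examples}
We go through the three families considered in \cite[\S4.2]{ABZ}.

\begin{example}[Generalized local cohomology and ideal transforms]
For a finitely generated module $N$ and an ideal $K$, put
\[
\Gamma_K(N,-)=\colim_t\Hom_A(N/K^tN,-),\qquad
D_K(N,-)=\colim_t\Hom_A(K^tN,-).
\]
Let $E=E(A/\fp)$. The submodule $\Gamma_K(N,E)$ of $\Hom_A(N,E)$ is the whole module if $K\subseteq\fp$, and is zero otherwise. Since $E$ is injective, the quotient is $D_K(N,E)$. Hence both $\Gamma_{I_p}(N,-)$ and $D_{I_p}(N,-)$ satisfy (H) with $J=0$, and their spectral sequences converge to the derived functors of $\Gamma_I(N,-)$ and $D_I(N,-)$. The first family with $N=A$ gives \eqref{MV}.
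\end{example}

\begin{example}[Pairs of ideals]\label{pairs}
Let $T_p=\Gamma_{I_p,J}$, where
\[
\Gamma_{K,J}(M)=\{m\in M\mid K^tm\subseteq Jm\text{ for some }t\geq1\}.
\]
By \cite[1.11]{TYY}, $\Gamma_{K,J}(E(A/\fp))$ is $E(A/\fp)$ if $\fp\in W(K,J)$, and is zero otherwise. So this family satisfies \cite[Setup 4.3]{ABZ}, and $(*)$ holds exactly when there are no exceptional primes.

Let $\K$ be a field, and take
\[
A=\K[x,y],\qquad I_1=(x),\qquad I_2=(y),\qquad J=I=(xy).
\]
Let $M=\K(x,y)$, which is injective. No power of $x$ or of $y$ lies in $J$, so $T_p(M)=0$ for all $p\in P$ and the second page vanishes. However, $T(M)=\Gamma_{I,J}(M)=M$. This contradicts \cite[Theorem 4.6]{ABZ} as stated. Here the prime $(0)$ is exceptional, a possibility not covered by the proof of \cite[Lemma 4.4]{ABZ}.

To describe the correct abutment for arbitrary $A$, $I_1,\dots,I_n$ and $J$, put $W=\bigcup_aW(I_a,J)$. Let $\Gamma_W(M)$ consist of the elements of $M$ whose support lies in $W$. The inclusions $\Gamma_{I_p,J}\subseteq\Gamma_W$ for $p\in P$ give a map $T'\to\Gamma_W$. By \eqref{key} it is bijective on each $E(A/\fp)$, hence on all injective modules. Therefore
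\[
E_2^{-i,j}=\Lf_i\colim_{p\in P}H^j_{I_p,J}(M)\Longrightarrow\R^{j-i}\Gamma_W(M).
\]
\end{example}

\section{Cohomological spectral sequences attached to an inverse system}\label{sec4}

In this section $P$ is any finite poset, and an inverse system is a contravariant functor on $P$. It is \emph{acyclic} if $\R^i\lim_P$ vanishes on it for all $i>0$. Let $T$ be an additive, left exact, covariant functor from $A$-modules to $A$-modules, and let $\mathcal T$ be its termwise extension to inverse systems.

The next result is \cite[Theorem 5.6]{ABZ} without the further assumptions made there on $T$. It is a Grothendieck spectral sequence, as Brun, Bruns and R\"omer observed for torsion functors \cite[Remark 8.8]{BBR}.

\begin{theorem}\label{inverse}
For every inverse system $V$ there is a first quadrant spectral sequence, functorial in $V$,
\[
E_2^{i,j}=\R^i\lim_{p\in P}\R^jT(V_p)\Longrightarrow
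\R^{i+j}\Bigl(\lim_P\circ\,\mathcal T\Bigr)(V).
\]
If $V$ is acyclic, the abutment is $\R^{i+j}T(\lim_PV)$.
\end{theorem}

\begin{proof}
For a module $X$, let $X^{\geq q}$ be the inverse system with value $X$ at each $p\geq q$ and $0$ elsewhere, with identity maps between the copies of $X$. Then $\Hom(V,X^{\geq q})=\Hom_A(V_q,X)$ and $\lim_PX^{\geq q}=X$. So $X^{\geq q}$ is injective when $X$ is. Applying $(-)^{\geq q}$ to an injective resolution shows that $X^{\geq q}$ is acyclic for every $X$.

Embeddings of the $V_q$ in injective modules $E_q$ give an embedding of $V$ in $\bigoplus_qE_q^{\geq q}$. Thus there are enough injective systems, and each injective system $G$ is a direct summand of such a finite sum. It follows that the modules $G_p$ and $\lim_PG$ are injective. Moreover $\mathcal T(G)$ is acyclic, because $\mathcal T(X^{\geq q})=T(X)^{\geq q}$.

The Grothendieck spectral sequence \cite[Theorem 5.8.3]{Wei} therefore applies to $\lim_P\circ\,\mathcal T$, and $(\R^j\mathcal T(V))_p=\R^jT(V_p)$. If $V$ is acyclic and $G^\bullet$ is an injective resolution of $V$, then $\lim_PG^\bullet$ is an injective resolution of $\lim_PV$. Since $T$ preserves finite limits, $\lim_P\mathcal T(G^\bullet)=T(\lim_PG^\bullet)$, which gives the last assertion.
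\end{proof}

\section{Hochster type decompositions}\label{sec5}

Assume now that $A$ contains a field $\K$. For $q\in P$, put
\[
\beta_k(q)=\dim_\K\widetilde H_k(P_{>q};\K),
\]
the $k$th reduced Betti number of the order complex of $P_{>q}=\{p\in P\mid p>q\}$. The empty complex has reduced homology $\K$ in degree $-1$.

To express the second pages by these numbers we use a classical fact, due to Roos and N\"obeling (see \cite{Jen}). The derived colimits of a direct system $F$, and the derived limits of an inverse system $F$, are computed by complexes with terms $\bigoplus_{p_0<\dots<p_i}F_{p_0}$ and alternating simplicial differentials. If $F$ has value $X$ at $q$ and $0$ elsewhere, only chains starting at $q$ contribute. One gets the augmented chain or cochain complex of $P_{>q}$ with coefficients in $X$, shifted by one and up to sign. Hence, respectively,
\begin{equation}\label{point}
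\Lf_i\colim_PF\cong X^{\oplus\beta_{i-1}(q)},\qquad
\R^i\lim_PF\cong X^{\oplus\beta_{i-1}(q)}.
\end{equation}

Parts (i) and (ii) below correspond to Theorems 7.5 and 7.1 of \cite{ABZ}, which go back to \cite{AGZ} and \cite{BBR}.

\begin{theorem}\label{hochster}
\begin{enumerate}
\item[(i)] Assume Setup \ref{setup} and $(*)$. Let $M$ be a module such that, for each $p\in P$, $\R^jT_p(M)=0$ unless $j=h_p$, and put $H_p=\R^{h_p}T_p(M)$. If $\Hom_A(H_p,H_q)=0$ for all $p<q$, then the spectral sequence of Theorem \ref{main} degenerates at $E_2$, and there are $\K$-linear isomorphisms
\[
\R^rT(M)\cong\bigoplus_{q\in P}H_q^{\oplus\beta_{h_q-r-1}(q)}.
\]
\item[(ii)] In the situation of Theorem \ref{inverse}, let $V$ be acyclic. Suppose that, for each $p\in P$, $\R^jT(V_p)=0$ unless $j=d_p$, and put $H_p=\R^{d_p}T(V_p)$. If $\Hom_A(H_p,H_q)=0$ for all $p>q$, then the spectral sequence degenerates at $E_2$, and there are $\K$-linear isomorphisms
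\[
\R^rT\Bigl(\lim_PV\Bigr)\cong\bigoplus_{q\in P}H_q^{\oplus\beta_{r-d_q-1}(q)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases, the systems $\R^jT_{[*]}(M)$ and $\R^j\mathcal T(V)$ have zero transition maps between distinct elements. So they are direct sums of systems concentrated at one point. By \eqref{point}, the second page is a direct sum of \emph{$q$-parts}, for $q\in P$. The $q$-part lies in the single row $j=h_q$, respectively $j=d_q$, and its term of index $i$ is $H_q^{\oplus\beta_{i-1}(q)}$. Once degeneration is known, the formulas follow because the finite filtration of the abutment splits over $\K$.

Let $U\subseteq P$ be closed upwards. Replacing the terms outside $U$ by zero gives a subcomplex of $T_{[*]}(E^\bullet)$ in case (i), and a quotient of $V$ in case (ii). Let $\mathcal E(U)$ be the associated spectral sequence. It comes from the functor $C$ in case (i), and from the first assertion of Theorem \ref{inverse} in case (ii). Its second page is the sum of the $q$-parts with $q\in U$.

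We show by induction on $s\geq2$ that the $s$th differential of every $\mathcal E(U)$ vanishes. By the inductive hypothesis, the $s$th pages equal the second pages. Fix $q\in U$, and note that the $s$th differential changes the row.

In case (i), the differential of $\mathcal E(P_{\geq q})$ sends the $q$-part into a sum of copies of modules $H_p$ with $p>q$, so it is zero on that part. The morphism $\mathcal E(P_{\geq q})\to\mathcal E(U)$ is the identity on $q$-parts. Hence the differential of $\mathcal E(U)$ also vanishes on the $q$-part.

In case (ii), the component of the differential of $\mathcal E(P_{\geq q})$ with target in the $q$-part has as source a sum of copies of modules $H_p$ with $p>q$, so it is zero. The morphism $\mathcal E(U)\to\mathcal E(P_{\geq q})$ is the projection onto the $p$-parts with $p\geq q$. Hence the same component vanishes in $\mathcal E(U)$.

As $q\in U$ was arbitrary, this completes the induction. Taking $U=P$ proves degeneration.
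\end{proof}

\begin{remark}
In \cite[Theorem 7.1]{ABZ} the vanishing of $\Hom_A(H_p,H_q)$ is required for all $p\neq q$. The weaker condition in (ii) is the one that holds in the setting of Hochster's formula. Indeed, let $A$ be a polynomial ring with irrelevant ideal $\fm$, let the $I_a$ be generated by variables, and take $V_p=A/I_p$ and $T=\Gamma_\fm$. If $p>q$, a variable in $I_q\setminus I_p$ acts surjectively on $H_p$ and kills $H_q$, so $\Hom_A(H_p,H_q)=0$. In the opposite direction there can be non-zero maps. For $I=(xy)\subset\K[x,y]$, the module $H^0_\fm(A/\fm)=\K$ embeds in $H^1_\fm(A/(x))$.
\end{remark}

\begin{thebibliography}{CHN}

\bibitem[ABZ]{ABZ}
J. \`Alvarez Montaner, A. F. Boix and S. Zarzuela, \emph{On some local cohomology spectral sequences}, Int. Math. Res. Not. IMRN (2020), no. 19, 6197--6293; arXiv:1802.02025.

\bibitem[AGZ]{AGZ}
J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela Armengou, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. \textbf{174} (2003), 35--56.

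\bibitem[BK]{BK}
A. Banerjee and S. Kour, \emph{Noncommutative supports, local cohomology and spectral sequences}, arXiv:2205.04000.

\bibitem[BBR]{BBR}
M. Brun, W. Bruns and T. R\"omer, \emph{Cohomology of partially ordered sets and local cohomology of section rings}, Adv. Math. \textbf{208} (2007), 210--235.

\bibitem[CHN]{CHN}
M. Chardin, R. Holanda and J. Na\'eliton, \emph{Homology of multiple complexes and Mayer--Vietoris spectral sequences}, Proc. Amer. Math. Soc. \textbf{154} (2026), 1359--1371.

\bibitem[Jen]{Jen}
C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem[Lyu]{Lyu}
G. Lyubeznik, \emph{On some local cohomology modules}, Adv. Math. \textbf{213} (2007), 621--643.

\bibitem[Mat]{Mat}
E. Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. \textbf{8} (1958), 511--528.

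\bibitem[TYY]{TYY}
R. Takahashi, Y. Yoshino and T. Yoshizawa, \emph{Local cohomology based on a nonclosed support defined by a pair of ideals}, J. Pure Appl. Algebra \textbf{213} (2009), 582--600.

\bibitem[Wei]{Wei}
C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
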